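\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\WS}{\textsc{Window Sort}\xspace}

\title{A Short Analysis of Sorting with Recurrent Comparison Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Geissmann, Leucci, Liu and Penna that
$n$ elements subject to \emph{recurrent} comparison \emph{errors} can be sorted
in $O(n^2)$ time with \emph{maximum dislocation} $O(\log n)$ with high
probability and \emph{total dislocation} $O(n)$ in expectation. The algorithm
is their \WS. Both bounds follow from one deterministic inequality for a single
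iteration and one estimate for a binomial random variable. The proof also
doubles the error probability that \WS is known to tolerate.
\end{abstract}

\section{Introduction}
We consider \emph{sorting} $n$ distinct elements when comparisons are
unreliable and repeating them does not help. For every pair of elements,
independently, the comparison gives the wrong answer with probability at most
$p$, and it gives the same answer whenever it is asked. Such errors are called
\emph{recurrent}, or \emph{persistent}.

Since the true order cannot be recovered reliably, one asks for a permutation
close to it. The \emph{dislocation} of an element is the distance from its
position to its true rank. The \emph{maximum dislocation} and the \emph{total
dislocation} of a permutation are the maximum and the sum of these distances.
Three results form the background of this paper:
\begin{itemize}
\item Braverman and Mossel~\cite{BM} obtain maximum dislocation $O(\log n)$ and
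total dislocation $O(n)$, in polynomial time with a large exponent.
\item Klein, Penninger, Sohler and Woodruff~\cite{KPSW} obtain maximum
dislocation $O(\log n)$ in $O(n^2)$ time, for small $p$.
\item Geissmann, Leucci, Liu and Penna~\cite{GLLP17} show that their algorithm
\WS takes $O(n^2)$ time, has maximum dislocation $O(\log n)$ with probability at
least $1-1/n$, and has expected total dislocation $O(n)$. This holds for
$p<1/32$, and for $p<1/16$ after a modification of the algorithm. They also show
that both dislocation bounds are optimal.
\end{itemize}
Our aim is a simpler proof of the last result.

\subsection{Our contribution}
Throughout the paper $\log$ is the binary logarithm. For $0<p<1/16$ we set
\[
h(s)=s-1-\ln s
\qquad\text{and}\qquad
f=\max\Bigl\{1,\ \frac{4}{h(16p)}\Bigr\}.
\]
The function $h$ is positive on $(0,1)$, and $f$ depends only on $p$.

\begin{theorem}\label{thm:main}
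Let $0<p<1/16$ and $n\ge2$. \WS runs in $O(n^2)$ time. With probability at least
$1-1/n$ the maximum dislocation of its output is at most $f\cdot(18\ln n+8)$,
and the expected total dislocation is at most $37fn$.
\end{theorem}

For $p<1/32$ this implies the explicit bounds of~\cite{GLLP17}; see
Table~\ref{tab} and Appendix~\ref{app}. The input order and the breaking of ties
are allowed to depend on the errors.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Analysis in~\cite{GLLP17} & This analysis\\
\hline
Error probability, window halved & $p<1/32$ & $p<1/16$\\
\hline
Maximum dislocation (w.h.p.) & $9f_0\log n$ & $f\cdot(18\ln n+8)$\\
\hline
Total dislocation (in exp.) & $60\,n f_0\log f_0$ & $37\,nf$\\
\hline
Error probability, window shrunk by $\alpha$ & $p<\alpha/16$ & $p<\alpha/8$\\
\hline
\end{tabular}
\caption{Two analyses of \WS. The first three rows concern the standard
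algorithm. The function $f_0$ of $p$ is recalled in Appendix~\ref{app}, where we
check that $f_0\ge1.6f$.}
\label{tab}
\end{table}

\WS repeatedly reorders the elements using comparisons inside a window whose
size $w$ is halved each time. Ideally, all dislocations are at most $w$ when the
window size is $w$. This is likely as long as $w$ is a large multiple of
$\log n$, but it fails in some places once $w$ is small, and this is what makes
the total dislocation hard to bound. In~\cite{GLLP17} a three-part invariant is
maintained in a neighbourhood of each element, and the analysis is restarted in
phases, each of which takes the window size down to about its logarithm.

We do not track where the ideal situation fails, only by how much. Let $\Phi$ be
the sum, over all elements, of the amount by which the dislocation exceeds the
current window size. We show that an iteration on \emph{any} permutation
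satisfies
\[
\Phi_{\mathrm{after}}\ \le\ 16\,\Phi_{\mathrm{before}}+\text{noise},
\]
where the noise depends only on $w$ and on the errors, and has expectation
$ne^{-\Omega(w)}$. The inequality is not a contraction, and it need not be one.
The noise created $j$ iterations earlier has been multiplied by $16^j$, but its
expectation was only $ne^{-\Omega(2^jw)}$. So the contributions are summable,
and the resulting estimate gives both dislocation bounds. No local invariant, no
phases and no conditioning are needed.

\subsection{Further Related Work on Sorting with Comparison Errors}
Geissmann et al.\ later reduced the running time to
$\widetilde O(n^{3/2})$~\cite{GLLP18} and then to $O(n\log n)$~\cite{GLLP19}.
The latter paper uses \WS as a subroutine. It takes the bound on the expected
dislocation from the arguments of~\cite{GLLP17} and adds a concentration step,
so that the total dislocation is linear with high probability.
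In~\cite{GLLP25} they replace the subroutine by a different one and reach
$p<1/4$. We do not reprove these later results. When a repeated comparison gives
an independent answer, exact sorting is possible with high probability, as shown
by Feige et al.~\cite{FRPU}.

Several of our ingredients are known, although we prove everything we use. From
\cite{GLLP17} come the algorithm, the bound on how far elements move
(Lemma~\ref{lem:move}), the idea of counting errors between elements whose
\emph{true} ranks differ by at most $4w$, and the exchange argument of
Section~\ref{sec:lower}. Lemma~\ref{lem:sort} rests on a classical rearrangement
inequality (see Lorentz~\cite{Lor}), whose $\ell_1$ case was used by
Coppersmith, Fleischer and Rudra~\cite{CFR} to analyze ranking by number of
wins. The charging step in Lemma~\ref{lem:step} is in the spirit of the bound of
Diaconis and Graham~\cite{DG} on inversions in terms of total dislocation. What
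we add is the potential $\Phi$ and its recurrence.

\paragraph*{Paper organization}
Section~\ref{sec:alg} recalls the algorithm. Section~\ref{sec:excess} proves the
key estimate, from which Section~\ref{sec:disl} reads off
Theorem~\ref{thm:main}. Section~\ref{sec:ext} treats other shrinking rates, and
Section~\ref{sec:lower} includes the lower bounds for completeness.

\section{Window Sort}\label{sec:alg}
We identify the elements with their true ranks $1,\dots,n$. A permutation
$\sigma$ maps each element $x$ to its position $\sigma(x)$, so the sorted
permutation is $\id$. Algorithm~\ref{alg} describes \WS.\footnote{The first
term of $r(x)$ is printed as $\max\{\sigma(x)-2w,0\}$ in~\cite{GLLP17}, which is
off by one at the left end of the sequence; we count as in~\cite{GLLP19}. The
printed value is smaller than ours by at most $1$. To analyze it instead,
replace $X^-_w(x)$ by $X^-_w(x)+1$ below. This multiplies the bounds of
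Lemma~\ref{lem:noise} and Theorem~\ref{thm:excess} by at most $1/(16p)$.}

\begin{algorithm}[ht]
$w\gets n/2$\;
\While{$w\ge1$}{
  \ForEach{element $x$}{
    compare $x$ with every $y\ne x$ such that $|\sigma(x)-\sigma(y)|\le2w$\;
    $\mathit{wins}(x)\gets$ number of these comparisons that report $x$ as larger\;
    $r(x)\gets\max\{\sigma(x)-\lfloor2w\rfloor,\,1\}+\mathit{wins}(x)$\;
  }
  $\sigma\gets$ the elements in non-decreasing order of $r$, with arbitrary ties\;
  $w\gets w/2$\;
}
\Return $\sigma$\;
\caption{\WS, applied to a permutation $\sigma$}
\label{alg}
\end{algorithm}

It helps to view an iteration as a tournament. Say that $x$ \emph{beats} $y$ if
either $\sigma(x)-\sigma(y)>2w$, or the two are compared in this iteration and
$x$ is reported as larger. In every pair exactly one element beats the other,
and the \emph{computed rank} is
\begin{equation}\label{eq:rank}
r(x)=1+|\{y: x\text{ beats }y\}|.
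\end{equation}
In particular $r(x)\in\{1,\dots,n\}$. With counting sort, an iteration therefore
takes $O(nw)$ time. The window sizes sum to at most $n$, so the whole algorithm
takes $O(n^2)$ time.

\subsection{Preliminaries}
We write $u_+=\max\{u,0\}$.

\begin{definition}
The \emph{excess} of a vector $v\in\mathbb R^n$ over $a\ge0$ is
$\Phi_a(v)=\sum_{x}(|v(x)|-a)_+$.
\end{definition}

The following lemma is all we need to know about the reordering step.

\begin{lemma}\label{lem:sort}
Let $\sigma'$ order the elements by non-decreasing $r$. For every permutation
$\tau$ and every $a\ge0$,
\[
\Phi_{2a}(\sigma'-\tau)\le2\,\Phi_a(r-\tau).
\]
\end{lemma}
\begin{proof}
Let $\varphi(u)=(|u|-a)_+$, a convex function. If $\tau\ne\sigma'$, there are
elements $x,y$ with $\tau(x)=\tau(y)+1$ and $\sigma'(x)<\sigma'(y)$. Then
$r(x)\le r(y)$, and
\[
\varphi(\tau(y)-r(x))+\varphi(\tau(x)-r(y))
\le\varphi(\tau(x)-r(x))+\varphi(\tau(y)-r(y)),
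\]
because the two arguments on the left lie between those on the right and have
the same sum. So exchanging $x$ and $y$ in $\tau$ does not increase
$\Phi_a(\tau-r)$. Finitely many such exchanges turn $\tau$ into $\sigma'$, hence
$\Phi_a(\sigma'-r)\le\Phi_a(\tau-r)$. By the triangle inequality,
\[
\Phi_{2a}(\sigma'-\tau)\le\Phi_a(\sigma'-r)+\Phi_a(r-\tau)\le2\,\Phi_a(r-\tau).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:move}
The iteration with window size $w$ and all later ones together move each element
by at most $8w$ positions.
\end{lemma}
\begin{proof}
An element beats everything more than $2w$ positions to its left and nothing
more than $2w$ positions to its right. By~\eqref{eq:rank},
$\Phi_{2w}(r-\sigma)=0$. Lemma~\ref{lem:sort} with $\tau=\sigma$ gives
$\Phi_{4w}(\sigma'-\sigma)=0$, so this iteration moves each element by at most
$4w$. Finally, $4w+2w+w+\dots=8w$.
\end{proof}

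\section{Excess Dislocation}\label{sec:excess}
Let $d(x)$ be the dislocation of $x$ in the output of \WS. This section proves
the following estimate.

\begin{theorem}\label{thm:excess}
For every $\lambda\ge4$,
\[
\E\sum_x\bigl(d(x)-9\lambda f\bigr)_+\le2fn\,e^{-\lambda}.
\]
\end{theorem}

We first define the noise. For a window size $w$, call two elements $x<y$ a
\emph{short error} if $y-x\le\lceil4w\rceil$ and their comparison gives the
wrong answer, whether or not the algorithm performs it. Let $X^+_w(x)$ count the
short errors between $x$ and larger elements, let $X^-_w(x)$ count those between
$x$ and smaller elements, and put
\[
N_w=\sum_x\Bigl[\bigl(X^+_w(x)-w/4\bigr)_++\bigl(X^-_w(x)-w/4\bigr)_+\Bigr].
\]
These quantities do not depend on the execution of the algorithm.

\subsection{One Iteration}

\begin{lemma}\label{lem:step}
If an iteration with window size $w$ turns $\sigma$ into $\sigma'$, then
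\[
\Phi_{w/2}(\sigma'-\id)\le16\,\Phi_w(\sigma-\id)+2N_w .
\]
In the first iteration, the term $16\,\Phi_w(\sigma-\id)$ can be omitted.
\end{lemma}
\begin{proof}
Call a pair $x<y$ an \emph{upset} if $x$ beats $y$. An upset is \emph{stray} if
it is not a short error. Let $M$ be the number of stray upsets, and $M(x)$ the
number of those that contain $x$.

By~\eqref{eq:rank}, $r(x)-x$ is the number of upsets between $x$ and larger
elements minus the number of upsets between $x$ and smaller elements. Thus
$|r(x)-x|\le\max\{X^+_w(x),X^-_w(x)\}+M(x)$. Summing over $x$ gives
$\Phi_{w/4}(r-\id)\le N_w+2M$, and Lemma~\ref{lem:sort} with $\tau=\id$ yields
\[
\Phi_{w/2}(\sigma'-\id)\le2N_w+4M .
\]
In the first iteration $w=n/2$, so all pairs are compared, every upset is a
short error, and $M=0$. It remains to show that in general
$M\le4\,\Phi_w(\sigma-\id)$.

Let $x<y$ be a stray upset. There are two cases.
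\begin{itemize}
\item The two were not compared. Then $\sigma(x)-\sigma(y)>2w$. Put $b=0$.
\item They were compared. Then $\sigma(x)-\sigma(y)\ge-2w$. The answer was
wrong, and the pair is not a short error, so $y-x>\lceil4w\rceil$. Put
$b=\lceil4w\rceil$.
\end{itemize}
In both cases $k=y-x-b$ is a positive integer and
$\sigma(x)-\sigma(y)\ge2w-b$. The last inequality can be rewritten as
\[
\bigl(\sigma(x)-x-w\bigr)+\bigl(y-\sigma(y)-w\bigr)\ge k .
\]
One of the two brackets is at least $k/2$, and we charge the upset to the
corresponding element.

Now fix an element $z$ and let $\varepsilon=(|\sigma(z)-z|-w)_+$. If
$\sigma(z)>z$, then $z$ can be charged only as the smaller element of a pair,
and otherwise only as the larger one. An upset charged to $z$ is therefore
determined by $b$ and $k$. There are two choices for $b$, and
$1\le k\le2\varepsilon$. So $z$ is charged at most $4\varepsilon$ times, and
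summing over $z$ gives $M\le4\,\Phi_w(\sigma-\id)$.
\end{proof}

\subsection{The Noise}

\begin{lemma}\label{lem:noise}
For every window size $w$, we have $\E[2N_w]\le fn\,e^{-w/f}$.
\end{lemma}
\begin{proof}
Let $s=16p<1$, and let $X$ be one of the $2n$ variables $X^\pm_w(x)$. It is a
sum of at most $4w+1$ independent indicators, each of mean at most $p$, so
\[
\E[s^{-X}]\le\bigl(1+p(1/s-1)\bigr)^{4w+1}\le e^{(4w+1)(1-s)/16}.
\]
From $v\le e^{v-1}$ we get $u_+\le s^{-u}/(e\ln(1/s))$ for all real $u$. Hence
\[
\E\bigl(X-w/4\bigr)_+
\le\frac{s^{w/4}\,\E[s^{-X}]}{e\ln(1/s)}
\le\frac{e^{-15/16}}{\ln(1/s)}\,e^{-wh(s)/4}
\le\frac f4\,e^{-w/f},
\]
where the last step uses $\ln(1/s)\ge h(s)\ge4/f$. Summing over the $2n$
variables proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:excess}}
If $\lambda f>n/2$, then $d(x)<n<9\lambda f$ for all $x$ and there is nothing to
prove. Otherwise, let $w_0,w_1,\dots$ be the sequence $n/2,n/4,\dots$, and let
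$t$ be the last index with $w_t\ge\lambda f$. Since $\lambda f\ge1$, the
iteration with window size $w_t$ is executed. Let $\sigma$ be the permutation it
produces, and let $w=w_{t+1}<\lambda f$.

By Lemma~\ref{lem:move}, $d(x)\le|\sigma(x)-x|+8w$. Applying
Lemma~\ref{lem:step} to the iterations $t,t-1,\dots,0$ in turn, we obtain
\[
\sum_x\bigl(d(x)-9\lambda f\bigr)_+
\le\Phi_w(\sigma-\id)
\le\sum_{j=0}^t16^j\cdot2N_{w_{t-j}} .
\]
We have $w_{t-j}/f\ge2^j\lambda\ge\lambda+4j$. By Lemma~\ref{lem:noise}, the
expectation of the right-hand side is therefore at most
\[
fn\,e^{-\lambda}\sum_{j\ge0}\bigl(16e^{-4}\bigr)^j\le2fn\,e^{-\lambda},
\]
since $16e^{-4}<1/2$. \qed

\section{Maximum and Total Dislocation}\label{sec:disl}
The two dislocation bounds are Theorem~\ref{thm:excess} for two values of
$\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time was established in Section~\ref{sec:alg}. For the total
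dislocation, take $\lambda=4$:
\[
\E\sum_xd(x)\le36fn+2e^{-4}fn\le37fn .
\]
For the maximum dislocation we may assume $n\ge6$, as otherwise the bound
exceeds $n$. Take $\lambda=\ln(2n^2)\ge4$. If some $d(x)$ exceeds
$(9\lambda+1)f$, then the sum in Theorem~\ref{thm:excess} exceeds $f$. By
Markov's inequality, this has probability at most $2ne^{-\lambda}=1/n$. Finally,
$9\lambda+1\le18\ln n+8$.
\end{proof}

\section{Extension}\label{sec:ext}
To reach $p<1/16$, the window size in~\cite{GLLP17} is multiplied by a factor
$\alpha\in(1/2,1)$ after each iteration. Theorem~\ref{thm:main} covers that
range with the standard algorithm. For the modified algorithm, our proof covers
twice the range, with constants that depend on $\alpha$ differently from those
in~\cite{GLLP17}.

\begin{theorem}
Let $1/2<\alpha<1$ and $0<p<\alpha/8$. \WS with shrinking rate $\alpha$ runs in
$O(n^2/(1-\alpha))$ time, has maximum dislocation $O(\log n)$ with probability
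at least $1-1/n$, and has expected total dislocation $O(n)$. The constants in
the last two bounds depend only on $p$ and $\alpha$.
\end{theorem}
\begin{proof}
The window sizes sum to at most $n/(2(1-\alpha))$, which gives the running time.
Within this proof, set
\[
s=\frac{8p}{\alpha},\qquad
f=\max\Bigl\{1,\frac{2}{\alpha h(s)}\Bigr\},\qquad
K=1+\frac4{1-\alpha},\qquad
\lambda_0=\frac{4\alpha}{1-\alpha},
\]
and replace $w/4$ by $\alpha w/2$ in the definition of $N_w$. The proofs of
Lemmas~\ref{lem:move} and~\ref{lem:step} apply with $(K-1)w$ in place of $8w$
and with $\Phi_{\alpha w}$ in place of $\Phi_{w/2}$. Lemma~\ref{lem:noise} holds
as stated, since now $\E[s^{-X}]\le e^{(4w+1)\alpha(1-s)/8}$ and
$\ln(1/s)\ge h(s)\ge2/(\alpha f)$, so that
\[
\E\bigl(X-\alpha w/2\bigr)_+
\le\frac{e^{-7/8}}{\ln(1/s)}\,e^{-\alpha wh(s)/2}
\le\frac f4\,e^{-w/f}.
\]
For $\lambda\ge\lambda_0$, Bernoulli's inequality gives
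$\alpha^{-j}\lambda\ge\lambda+4j$. The proof of Theorem~\ref{thm:excess} thus
shows that $\E\sum_x(d(x)-K\lambda f)_+\le2fne^{-\lambda}$. We conclude as in
Section~\ref{sec:disl}, taking $\lambda=\lambda_0$ and
$\lambda=\lambda_0+\ln(2n^2)$.
\end{proof}

\section{Lower Bounds on the Dislocation}\label{sec:lower}
This section is a condensed version of the argument in~\cite{GLLP17}. Here each
comparison is wrong with probability exactly $p\in(0,1/2)$, and the input order
is uniformly random and independent of the errors.

\begin{theorem}\label{thm:lower}
Every algorithm, randomized or not, has expected total dislocation $\Omega(n)$.
For large $n$, it has maximum dislocation $\Omega(\log n)$ with probability
greater than $1/n$.
\end{theorem}

\begin{lemma}\label{lem:swap}
Let $x<y$ and $\rho=(p/(1-p))^{2(y-x)-1}$. Every algorithm outputs $y$ before
$x$ with probability at least $\rho/2$.
\end{lemma}
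\begin{proof}
It suffices to prove this for each fixed choice of the algorithm's random bits.
An instance consists of an assignment of ranks to the input positions and a
table of answers for all pairs of input positions. The algorithm sees only the
table. Exchange the ranks $x$ and $y$ and keep the table. This involution on
instances reverses the order of $x$ and $y$ in the output. It changes the
correctness of exactly $2(y-x)-1$ answers, so it multiplies the probability of
an instance by at least $\rho$. The probability $q$ of the wrong order therefore
satisfies $q\ge\rho(1-q)$, which gives $q\ge\rho/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $x<y$ are output in the wrong order, then their dislocations sum to more than
$y-x$. Applying Lemma~\ref{lem:swap} to the pairs $(1,2),(3,4),\dots$ shows that
the expected total dislocation is at least $p\lfloor n/2\rfloor$. Applying it to
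the pair $(1,k+1)$ with $k=\lfloor\ln n/(4\ln\frac{1-p}{p})\rfloor$ shows that,
for large $n$, the maximum dislocation exceeds $k/2$ with probability at least
$1/(2\sqrt n)>1/n$.
\end{proof}

\appendix
\section{Comparison of the Constants}\label{app}
This appendix is not needed for Theorem~\ref{thm:main}. It checks that the
theorem implies the bounds $9f_0\log n$ and $60\,nf_0\log f_0$
of~\cite{GLLP17} for $p<1/32$. In terms of $s=16p$, the function used there is
\[
f_0=\begin{cases}
6 & \text{for } s\le1/12,\\
4/h(2s) & \text{for } 1/12<s\le1/4,\\
25s/(1-2s)^2 & \text{for } 1/4<s<1/2.
\end{cases}
\]
On $(0,1)$ the function $h$ is decreasing and convex, and $h(s)\ge(1-s)^2/2$.
Since $h(1/6)<1$, we have $f_0\ge4$ in all three cases. Moreover,
$f_0\,h(s)/4\ge1.6$:
\begin{itemize}
\item For $s\le1/12$, this follows from $h(s)\ge h(1/12)>1.5$.
\item For $1/12<s\le1/4$, the function $h(s)-1.6\,h(2s)=\ln2-s-0.6\,h(2s)$ is
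concave and is positive at both endpoints.
\item For $1/4<s<1/2$, we have
$f_0\,h(s)/4\ge\frac{25s}{8}\bigl(\frac{1-s}{1-2s}\bigr)^2
\ge\frac{25}{32}\cdot\frac94>1.6$.
\end{itemize}
Hence $f_0\ge1.6f$, and so $37f\le60f_0\log f_0$. For $n\ge32$ we have
$18\ln n+8\le14.4\log n$, which gives $f\cdot(18\ln n+8)\le9f_0\log n$. For
$2\le n<32$, every dislocation is less than $32<9f_0\log n$.

\end{document}
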